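# Correlation Aversion at Every Horizon, without a Preference for Early Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when Kreps–Porteus preferences dislike persistent consumption risk. Stanca (2023) states that, with two risky periods, smoothness, and a uniform preference for early resolution, correlation aversion is equivalent to risk aversion together with increasing relative risk aversion (IRRA). I show that this fails with three outcomes, where his axiom forces indifference to the timing of resolution. For proportional increases in persistence, which include all his two-outcome comparisons, I prove the IRRA characterization at every horizon and for any finite number of outcomes. No assumption on timing attitudes or smoothness is needed. For arbitrary stationary Markov plans and an infinite horizon, the exact condition is concavity of risk tolerance.

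## 1. Introduction

Recursive utility (Kreps and Porteus 1978; Epstein and Zin 1989) is the usual tool for valuing long-lasting consumption risk. Serial dependence affects a recursive decision maker (DM) in two ways. It makes bad periods come together, which removes a hedge. It also makes current consumption a signal about the future, which matters to a DM who cares about when uncertainty resolves.

Stanca (2023) asks when the first effect dominates. His Theorem 1 concerns two risky periods and a risk adjustment $\phi\in\mathcal C^3$ that favors early resolution at every discount factor, a property called uniform preference for information (UPI). It states that the associated preferences are all correlation averse exactly when $\phi$ is concave and satisfies IRRA.

The number of outcomes matters here. If a coin determines consumption, there is only one way to add correlation: repeat yesterday's toss with some probability. If a die determines it, one can also make some faces stickier than others. Similar outcomes can then carry very different news, and separating them further provides information at almost no hedging cost.

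### Preview of results

Theorem 1 shows that aversion to all such changes leaves only expected utility preferences. In particular, the sufficiency part of Stanca's theorem is false as stated, and Example 1 is an Epstein–Zin counterexample. The comparisons must therefore be restricted. I use the one suggested by the coin: in each period, the current state is repeated with probability $\rho$.

The main result, Theorem 2, starts from an iid plan. Utility decreases with $\rho$ at every horizon if and only if $\phi$ is concave and satisfies IRRA. The theorem dispenses with UPI and differentiability, and it characterizes each single preference with discount factor below one. Removing UPI is important because UPI alone already implies both concavity and IRRA (Section 2).

Theorem 3 starts from an arbitrary stationary Markov plan. At an infinite horizon, utility decreases with $\rho$ for every plan and discount factor if and only if the certainty equivalent is concave. Stanca derives this concavity from a stronger condition on $\phi$ in proving his Theorem 2. Here it receives an exact behavioral characterization.

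### Related literature

Correlation aversion goes back to Richard (1975) and Epstein and Tanny (1980). Bommier (2007) and Kochov (2015) study intertemporal versions. The closest work is Stanca (2023), from which I take the setting and the idea of differentiating utility at perfect correlation. His infinite-horizon supplement assumes UPI. It treats dependence between two consecutive stages and compares iid with perfectly correlated consumption.

Mixing a transition matrix with the identity is the comparison in Karlin's (1982) theorem on spectral radii; see also Altenberg (2012). The cone argument below follows comparison methods for monotone Markov chains (Fill and Kahn 2013). The link between IRRA and subhomogeneity, and its use in comparing fixed points, come from Marinacci and Montrucchio (2010). Sufficiency in Theorem 3 uses a one-sided form of the resolvent identity, whose exponential case appears in Kraaij (2019). Concave certainty equivalents were characterized by Hardy, Littlewood, and Pólya (1952) and, without smoothness, by Páles and Pasteczka (2021).

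## 2. Preliminaries

**Choice setting.** A Kreps–Porteus preference $(\phi,u,\beta)$ is defined by
$$V_T=u(c_T),\qquad V_t=u(c_t)+\beta\phi^{-1}\big(\mathbb E_t\phi(V_{t+1})\big).$$
Here $\beta\in(0,1]$, the functions $u$ and $\phi$ are continuous and strictly increasing, and the range of $u$ is $(0,\infty)$ or $[0,\infty)$. I measure outcomes in units of $u$ and take them to be positive. Finite-horizon conclusions extend to zero outcomes by continuity.

A *Markov plan* consists of a finite state space $S$, outcomes $x:S\to(0,\infty)$, a transition matrix $Q$, and an invariant distribution $\ell$ with full support. The date-1 state has law $\ell$, and the DM observes the state at every date. When outcomes are distinct, I identify them with states. Expectation under $\ell$ is denoted by $\mathbb E$. The iid plan has matrix $\Pi$, all of whose rows equal $\ell$.

For a probability vector $p$, let $M_p(a)=\phi^{-1}(\sum_jp_j\phi(a_j))$. Let $M_Qa$ be the vector with entries $M_{Q(i,\cdot)}(a)$. Invariance gives
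$$\mathbb E\phi(M_Qa)=\mathbb E\phi(a).\tag{1}$$
Given date-0 consumption, plans with $T$ risky periods are ranked by $U_T(Q)=\mathbb E\phi(v_T)$, where
$$z_0=0,\qquad v_n=x+\beta z_{n-1},\qquad z_n=M_Qv_n.\tag{2}$$
By induction, $v_n$ and $z_n$ are nondecreasing in $n$. If $\beta<1$, then $v_n$ converges to a solution of
$$v=x+\beta M_Qv,\tag{3}$$
and I set $U_\infty(Q)=\mathbb E\phi(v)$. Every positive solution of (3) lies between $\min x/(1-\beta)$ and $\max x/(1-\beta)$.

**Increasing correlation.** An *elementary transformation* of size $\varepsilon\ge0$ on outcomes $i\neq j$, called an IECIT by Stanca, changes the joint distribution $\ell_iQ_{ij}$. It subtracts $\varepsilon$ at $(i,j)$ and $(j,i)$ and adds $\varepsilon$ at $(i,i)$ and $(j,j)$. Write $Q\ge_CQ'$ if finitely many such transformations lead from $Q'$ to $Q$.

A *proportional increase in persistence* replaces $Q$ by
$$Q_\rho=\rho\,\mathrm{Id}+(1-\rho)Q,\qquad \rho\in[0,1].$$
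If $Q$ is reversible, meaning $\ell_iQ_{ij}=\ell_jQ_{ji}$, then $Q_\rho$ increases with $\rho$ in the order $\ge_C$. With two outcomes, the matrices $Q\ge_C\Pi$ are exactly the matrices $\Pi_\rho$.

**Risk attitudes.** For $\phi\in\mathcal C^2$, write $A_\phi=-\phi''/\phi'$ and $R_\phi(x)=xA_\phi(x)$. In general, say that a concave $\phi$ satisfies *IRRA* if it is differentiable on $(0,\infty)$ and $t\mapsto\log\phi'(e^t)$ is concave. For $\phi\in\mathcal C^2$, this says that $R_\phi$ is nondecreasing.

Under IRRA, $\phi'(\lambda x)/\phi'(x)$ is nonincreasing in $x$ for each $\lambda\ge1$. Hence $h\mapsto\phi(\lambda\phi^{-1}(h))$ is concave, and Jensen's inequality gives
$$M_p(\lambda a)\le\lambda M_p(a)\qquad(\lambda\ge1).\tag{4}$$

**Preference for information.** A preference for early resolution amounts to convexity of the maps
$$W_x(h)=\phi\big(x+\beta\phi^{-1}(h)\big).$$
For $\phi\in\mathcal C^2$, UPI therefore means that
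$$\beta A_\phi(\beta z+x)\le A_\phi(z)\qquad\text{for all }x,z>0,\ \beta\in(0,1]$$
(Strzalecki 2013; Stanca 2023, Proposition 1).

Taking $x=(1-\beta)z$ gives concavity, letting $x\downarrow0$ gives IRRA, and taking $\beta=1$ shows that $A_\phi$ is nonincreasing. These three properties in turn imply UPI. Concavity and IRRA alone do not, as $\phi'(x)=e^{-x^2}$ shows.

## 3. Main results: correlation aversion

I begin with Stanca's axiom.

**Definition 1.** A preference is *correlation averse* if $Q\ge_CQ'\ge_C\Pi$ implies $U_2(Q)\le U_2(Q')\le U_2(\Pi)$.

**Example 1.** Let $\phi(x)=-1/x$ and $\beta=1$. This Epstein–Zin specification is smooth and concave, and it satisfies IRRA and UPI. Let $\ell$ be uniform on the outcomes $1,3,6$, and set
$$Q'=\frac13\begin{pmatrix}2&1&0\\1&1&1\\0&1&2\end{pmatrix},\qquad Q=\frac13\begin{pmatrix}2&1&0\\1&2&0\\0&0&3\end{pmatrix}.$$
A transformation of size $1/9$ on the outcomes $1,6$ takes $\Pi$ to $Q'$. Another on $3,6$ takes $Q'$ to $Q$. The certainty equivalents after $3$ and $6$ change from $(2,9/2)$ to $(9/5,6)$. Thus
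$$U_2(Q)-U_2(Q')=\frac13\Big(\frac15+\frac2{21}-\frac5{24}-\frac1{12}\Big)=\frac1{840}>0.$$
The more correlated plan is strictly preferred. △

The proof in Stanca (2023) joins convex functions, one for each transformation, and treats the result as convex. Its slope can drop at the junctions. The next theorem shows how general the failure is.

**Theorem 1.** *A Kreps–Porteus preference is correlation averse if and only if either $\phi$ is affine, or $\beta=1$ and $\phi$ is a positive affine transformation of $-e^{-Ax}$ for some $A>0$.*

*Proof.* See the Appendix.

In both cases the DM maximizes expected utility and is indifferent to timing. Keeping only the comparison with the iid plan does not restore the IRRA characterization either.

**Example 2.** Let $\beta<1$ and $\phi(x)=\int_0^xt^{-1/2}e^{-t}dt$. Then $A_\phi(x)=1+1/(2x)$, so UPI holds. Put probabilities $\frac14,\frac14,\frac12$ on $\epsilon,4\epsilon,1$. Apply to $\Pi$ one transformation of size $1/16$ on the two small outcomes.

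Set $h=\mathbb E\phi(x)$ and $\eta=(\phi(4\epsilon)-\phi(\epsilon))/4\sim\sqrt\epsilon/2$. As $\epsilon\downarrow0$, four times the change in $U_2$ equals
$$W_{4\epsilon}(h+\eta)-W_{4\epsilon}(h)+W_\epsilon(h-\eta)-W_\epsilon(h)=W_0''\big(\phi(1)/2\big)\eta^2+o(\eta^2).$$
This is eventually positive, since $W_0'(\phi(z))=\sqrt\beta\,e^{(1-\beta)z}$. △

I now turn to proportional increases.

**Definition 2.** A preference is *persistence averse at horizon $T$* if $\rho\mapsto U_T(\Pi_\rho)$ is nonincreasing for every finitely supported distribution of outcomes.

For $T=2$ and two outcomes, Definitions 1 and 2 coincide.

**Theorem 2.** *For any continuous, strictly increasing $\phi$, the following are equivalent.*

1. *$\phi$ is concave and satisfies IRRA.*
2. *For every $\beta\in(0,1]$, the preference is persistence averse at every horizon, including $T=\infty$ when $\beta<1$.*
3. *For some $\beta\in(0,1)$, the preference is persistence averse on two-outcome plans at every finite horizon.*
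4. *For every $\beta\in(0,1]$, the preference is correlation averse on two-outcome plans.*

*Proof.* See the Appendix.

The equivalence of (1) and (4) is the two-outcome case of Stanca's theorem with both of its hypotheses removed. The difficulty in (2) is that IRRA orders marginal valuations only at states where $v_{n+1}\ge z_n$. The proof shows that lowering persistence raises the continuation value at every other state.

**Arbitrary Markov plans.** At an infinite horizon, the iid benchmark can be replaced by any stationary plan.

**Theorem 3.** *For any continuous, strictly increasing $\phi$, the following are equivalent.*

1. *For every $\beta\in(0,1)$ and every Markov plan, $\rho\mapsto U_\infty(Q_\rho)$ is nonincreasing.*
2. *For every $p$, the certainty equivalent $M_p$ is concave on the positive orthant.*
3. *Either $\phi$ is affine, or $\phi\in\mathcal C^2(0,\infty)$, $\phi''<0$, and risk tolerance $1/A_\phi$ is concave.*

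*Proof.* See the Appendix.

A positive concave function on $(0,\infty)$ is nondecreasing, and its ratio to $x$ is nonincreasing. Thus the conditions of Theorem 3 imply IRRA and UPI. They are strictly stronger than UPI, as $1/A_\phi(x)=\sqrt{1+x^2}$ shows. They hold for Epstein–Zin preferences, multiplier preferences ($\phi=-e^{-Ax}$), and Stanca's hyperbolic family, all of which have affine risk tolerance.

Theorem 3 does not extend to all finite horizons. Take $\phi=-e^{-x}$ and $\beta=1$, so that $U_T$ is the expected utility of the total outcome. Let $Q$ rotate through $2N$ states, with outcome $1/N$ on one half of the cycle and $2/N$ on the other, and let $T=3N$. At $\rho=0$ the total is asymptotically uniform on $[4,5]$. At $\rho=1/3$ it converges to $9/2$ by the law of large numbers. Persistence is therefore strictly preferred for large $N$, and by continuity also for $\beta$ close to one.

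## 4. Applications

**Mean-reverting consumption.** Say that $Q$ is *mean reverting* if, for current outcomes $x<x'$, the respective next outcomes $Y,Y'$ satisfy
$$Y\le_{\rm st}Y',\qquad Y'/x'\le_{\rm st}Y/x,$$
where $\le_{\rm st}$ is first-order stochastic dominance. A higher outcome then predicts a higher level but lower growth. Every $\Pi_\rho$ has this property, while the matrix $Q$ in Example 1 does not. On this class, Epstein–Zin preferences dislike all elementary transformations.

**Proposition 1.** *Let $\phi$ be concave. Suppose that $R_\phi$ is constant, or that $\phi$ satisfies IRRA and $\beta=1$. If $Q$ and $Q'$ are reversible and mean reverting and $Q\ge_CQ'$, then $U_T(Q)\le U_T(Q')$ at every horizon.*

**Two-period plans.** Under Stanca's own hypotheses, proportional increases are disliked from any starting point, including negatively correlated plans.

**Proposition 2.** *If $\phi\in\mathcal C^2$ satisfies UPI, then $\rho\mapsto U_2(Q_\rho)$ is nonincreasing for every $\beta$ and every Markov plan.*

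Both propositions are proved in the Appendix.

## 5. Concluding remarks

A Kreps–Porteus DM who cares about timing cannot dislike every elementary increase in correlation. For proportional increases from iid plans, concavity and IRRA are the exact conditions. For proportional increases from arbitrary Markov plans at an infinite horizon, the exact condition is concave risk tolerance.

Some questions remain. I do not know whether $\beta=1$ can be allowed in statement (3) of Theorem 2. Necessity in Theorem 3 uses nonreversible chains and discount factors near one, so weaker conditions may suffice for reversible chains or a fixed $\beta$. Finally, the results concern stationary consumption levels and do not cover persistent growth rates.

## Appendix: Proofs

For concave $\phi$, the symbol $\phi'$ denotes the right derivative, which is positive, nonincreasing, and right-continuous. Throughout, $s=1-\rho$.

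### A.1. Preliminary results

**Lemma 1.** *If, for some $\beta$, $U_2(\Pi_\rho)\le U_2(\Pi)$ for all $\rho$ and all two-outcome plans, then $\phi$ is concave.*

*Proof.* Call $m>0$ *regular* if, for some $c>0$,
$$\phi(m+h)\le\phi(m)+ch+o(|h|)\qquad(h\to0).$$
Regular points are dense. Indeed, on any compact interval choose $\chi\in\mathcal C^1$, with $\chi'>0$, that rises less than $\phi$ on the left half and more than $\phi$ on the right half. Then $\phi-\chi$ has an interior maximizer, which is regular.

Suppose $\phi$ is not concave. By continuity, there are $0<a<b<a'<b'$ such that its chord slopes $\sigma$ on $[a,b]$ and $\sigma'$ on $[a',b']$ satisfy $\sigma<\sigma'$. Minimizing $\phi$ minus its chord on each interval gives $r\in(a,b]$ and $t\in[a',b')$ such that, for small $h>0$,
$$\phi(r)-\phi(r-h)\le\sigma h,\qquad \phi(t+h)-\phi(t)\ge\sigma'h.$$

Choose a regular $m$ slightly above $r/(1+\beta)$. Then $y=r-\beta m$ and $x=t-\beta m$ satisfy $0<y<m<x$. Put probabilities $p,1-p$ on $x,y$ so that the certainty equivalent is $m$.

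Under $\Pi_\rho$, write $z_1(x)=m+h$ and $z_1(y)=m-k$, so that $h,k\downarrow0$ as $\rho\downarrow0$. Equation (1) and regularity give $ph\ge(1-o(1))(1-p)k$. For small $\rho>0$, therefore,
$$U_2(\Pi_\rho)-U_2(\Pi)\ge\beta\big(p\sigma'h-(1-p)\sigma k\big)>0,$$
a contradiction. ∎

For the recursion (2), set $g_n=\phi'(v_{n+1})/\phi'(z_n)$ for $n\ge1$.

**Lemma 2.** *Let $\phi$ be concave with IRRA, and let $Q$ be mean reverting. As functions of the outcome $x$, both $v_n$ and $z_n$ are nondecreasing, while $v_n/x$, $z_n/x$, and $\min(g_n,1)$ are nonincreasing.*

*Proof.* Let $x<x'$ and $\lambda=x'/x$. The quantile coupling of the next outcomes satisfies $Y\le Y'\le\lambda Y$. If $v_n$ has the two stated properties, then $v_n(Y)\le v_n(Y')\le\lambda v_n(Y)$. By (4), $z_n(x)\le z_n(x')\le\lambda z_n(x)$. The properties pass to $v_{n+1}=x+\beta z_n$, and they hold for $v_1=x$.

Finally,
$$\min(g_n,1)=\frac{\phi'(\mu z_n)}{\phi'(z_n)},\qquad \mu=\max(1,\beta+x/z_n).$$
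This ratio is nonincreasing in each of $\mu\ge1$ and $z_n$, and both are nondecreasing in $x$. ∎

Let $\mathcal K$ be the convex cone of functions $f$ of the outcome such that $\mathbb E[\psi f]\ge0$ for every nonnegative, nonincreasing $\psi$. It has the following properties.

- Its members have nonnegative mean, and it contains all nonnegative functions.
- It contains $\mathbb Ef-f$ for nondecreasing $f$, by the covariance inequality.
- It is closed under multiplication by nonnegative, nonincreasing functions.

### A.2. Proof of Theorem 1

If $\phi$ is affine, $U_2$ does not depend on $Q$. If $\beta=1$ and $\phi=-e^{-Ax}$, a transformation of size $\varepsilon$ on $x,x'$ lowers $U_2$ by $\varepsilon(e^{-Ax}-e^{-Ax'})^2$.

Conversely, assume correlation aversion. By Lemma 1, $\phi$ is concave. Fix $0<z'<z<x$ such that $\phi$ is differentiable at $z$, $z'$, $x+\beta z$, and $x+\beta z'$. Choose $y\in(0,z')$. Then choose $p\in(0,\frac12)$ and $\theta\in(0,1-2p)$ such that
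$$\phi(z')=2p\phi(x)+(1-2p)\phi(y),\qquad \phi(z)=\phi(z')+\theta\big(\phi(x)-\phi(y)\big).$$

For $x'\ne x$ close to $x$, put probabilities $p,p,1-2p$ on $x,x',y$. Obtain $Q'$ from $\Pi$ by a transformation of size $p\theta$ on $x,y$. As $x'\to x$, the certainty equivalents after $x$ and $x'$ converge to $z$ and $z'$.

Obtain $Q$ from $Q'$ by a transformation of size $p^2$ on $x,x'$. This adds $\eta=p(\phi(x)-\phi(x'))$ to the conditional mean of $\phi$ after $x$ and subtracts $\eta$ after $x'$. Chord slopes of a concave function converge to its derivative when both endpoints approach a point of differentiability. Hence
$$U_2(Q)-U_2(Q')=p\beta\eta\left[\frac{\phi'(x+\beta z)}{\phi'(z)}-\frac{\phi'(x+\beta z')}{\phi'(z')}+o(1)\right].$$
Since $\eta$ can have either sign, the two ratios are equal. Right-continuity extends the equality to all $0<z'<z<x$.

It follows that, for $z>z'>0$ and all large $t$,
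$$\log\phi'(z)-\log\phi'(z')=\log\phi'\big(t+\beta(z-z')\big)-\log\phi'(t).$$
The increments of the monotone function $\log\phi'$ thus depend only on $z-z'$. It is therefore affine, with slope $-A\le0$, and the same identity gives $A=\beta A$. ∎

### A.3. Proof of Theorem 2

**Statement 1 implies statement 2.** Consider (2) for $\Pi_\rho$ with $s\in(0,1)$, and let a dot denote $s\,d/ds$. Put $F_n=\phi(v_n)$ and $H_n=\phi(z_n)=\rho F_n+s\mathbb EF_n$. Then
$$\dot H_n=\rho\dot F_n+s\mathbb E\dot F_n+(H_n-F_n),\qquad \dot F_{n+1}=\beta g_n\dot H_n.\tag{5}$$
I prove by induction that
$$\dot F_n\in\mathcal K,\qquad \dot z_{n-1}\ge-\frac{v_n}{x}(v_n-z_{n-1})^+.\tag{6}$$
Both claims hold for $n=1$, where the derivatives vanish. Assume them for $n$.

Fix an outcome $x$, and let $\theta=\rho\phi'(v_n)/\phi'(z_n)$. By monotonicity and (4),
$$\phi^{-1}\big(\rho\phi(\lambda v_n)+s\mathbb EF_n\big)\le\lambda z_n\qquad(\lambda\ge1),$$
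with equality at $\lambda=1$. Differentiating there gives $0\le\theta\le z_n/v_n$. Concavity gives $H_n-F_n\ge\phi'(z_n)(z_n-v_n)$. Since $\mathbb E\dot F_n\ge0$, dividing (5) by $\phi'(z_n)$ yields
$$\dot z_n\ge\beta\theta\dot z_{n-1}+z_n-v_n.\tag{7}$$

If $v_n\le z_{n-1}$, then $\dot z_{n-1}\ge0$ and $z_n\ge z_{n-1}\ge v_n$, so $\dot z_n\ge0$.

If $v_n>z_{n-1}$, combine (6), (7), and the identity $\beta(v_n-z_{n-1})=x-(1-\beta)v_n$. This gives
$$\begin{aligned}
\dot z_n&\ge-\frac{z_n}{x}\big(x-(1-\beta)v_n\big)+z_n-v_n\\
&=-\frac{v_n}{x}(v_{n+1}-z_n)\ \ge\ -\frac{v_{n+1}}{x}(v_{n+1}-z_n)^+,
\end{aligned}$$
where the last step uses $v_n\le v_{n+1}$. The second claim in (6) thus holds for $n+1$.

Wherever $g_n>1$, concavity gives $v_{n+1}<z_n$, so the bound just proved gives $\dot H_n\ge0$. Consequently, at every outcome,
$$\dot F_{n+1}\ge\beta\min(g_n,1)\dot H_n.$$
By Lemma 2, $H_n-F_n=s(\mathbb EF_n-F_n)\in\mathcal K$. Hence $\dot H_n\in\mathcal K$ by (5). Since $\min(g_n,1)$ is nonincreasing, $\dot F_{n+1}\in\mathcal K$, which completes the induction.

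Thus $\mathbb E\dot F_T\ge0$ for every $T$. Continuity covers $s=0,1$, and letting $T\to\infty$ covers the infinite horizon.

**The converses.** Statement 2 immediately implies statements 3 and 4. Under either of these, $\phi$ is concave by Lemma 1. Set
$$\gamma(t)=\log\phi'(e^t),\qquad K_n=1+\beta+\dots+\beta^{n-1},\qquad G_n(x)=\frac{\phi'(K_Tx)}{\phi'(K_nx)}.$$
Take equally likely outcomes $y<x$ such that $\phi$ is differentiable at all $K_nx$ and $K_ny$. This excludes only countably many outcomes. At $s=0$ we have $v_n(x)=z_n(x)=K_nx$, and likewise for $y$. Differentiating (2) there gives
$$0\le\frac{dU_T}{ds}\Big|_{s=0}=\frac14\sum_{n<T}\beta^{T-n}\big[\phi(K_nx)-\phi(K_ny)\big]\big[G_n(y)-G_n(x)\big],\tag{8}$$
where sums start at $n=1$.

**Statement 4 implies statement 1.** By (8) with $T=2$ and right-continuity, $\gamma(t+h)-\gamma(t)$ is nonincreasing in $t$ for every $h=\log(1+\beta)\in(0,\log2]$. Adding increments extends this to all $h>0$. Thus $\gamma$ is midpoint concave and monotone, hence concave and continuous. Its continuity makes $\phi$ differentiable.

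**Statement 3 implies statement 1.** First, $\phi$ has no kinks. By (8), for each $T\ge2$ some $n<T$ satisfies
$$\frac{\phi'(K_Ty)}{\phi'(K_Tx)}\ge\frac{\phi'(K_ny)}{\phi'(K_nx)}.$$
By induction, the left side is at least $\phi'(y)/\phi'(x)$. Letting $y\uparrow a$ and $x\downarrow a$, the downward jump of $\log\phi'$ at every $K_Ta$ is at least its jump at $a$. These points are distinct and lie in $[a,a/(1-\beta)]$, so the jump at $a$ is zero. Hence $\phi\in\mathcal C^1$.

Next, fix $T$ and put $\Gamma=\sum_{n<T}\beta^{-n}K_n\log G_n$. By the mean value theorem, the product of brackets in (8) equals
$$(x-y)K_n\phi'(K_Ty)\,(1+o(1))\,\big[\log G_n(y)-\log G_n(x)\big],$$
uniformly on compact intervals as $x-y\to0$. Therefore
$$\Gamma(x)-\Gamma(y)\le o(1)\sum_{n<T}\big|\log G_n(x)-\log G_n(y)\big|.$$
Each $\log G_n$ is a difference of monotone functions and so has locally bounded variation. Summing over increasingly fine partitions shows that $\Gamma$ is nonincreasing.

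With $h_n=\log(K_T/K_n)$, this says that
$$\sum_{n<T}\beta^{-n}K_n\big[\gamma(t)-\gamma(t-h_n)\big]$$
is nonincreasing in $t$. The same holds for any mollification $\tilde\gamma$ of $\gamma$. Since $(1-\beta)\beta^n\le h_n\le\beta^n/(1-\beta)$, differentiation and Taylor's formula give
$$0\ge\tilde\gamma''(t)\sum_{n<T}\beta^{-n}K_nh_n+O\Big(\sum_{n<T}\beta^n\Big),$$
with a constant independent of $T$. The first sum is at least $(1-\beta)(T-1)$, while the error is bounded. Letting $T\to\infty$ gives $\tilde\gamma''\le0$. Thus $\gamma$ is concave. ∎

### A.4. Proof of Theorem 3

Páles and Pasteczka (2021) prove the following for a continuous, strictly monotone $\phi$ on an interval. Its equally weighted means, in any number of variables, are concave if and only if $\phi\in\mathcal C^2$, $\phi'$ never vanishes, and either $\phi''\equiv0$ or $\phi'/\phi''$ is finite, negative, and convex. Repeating entries and taking limits gives arbitrary weights. Statements 2 and 3 are therefore equivalent.

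**Sufficiency.** Assume statements 2 and 3, so that $\phi$ is concave and (4) holds. Two successive proportional increases form another one, so it suffices to compare $Q$ with $Q_\rho$. Let $v$ and $\hat v$ be their respective solutions of (3). Applying (3) with outcomes $(1-\beta)\hat v$ gives a positive $w$ with
$$w=(1-\beta)\hat v+\beta M_Qw.$$
Concavity of $\phi$ and (1) give $\mathbb E\phi(w)\ge(1-\beta)\mathbb E\phi(\hat v)+\beta\mathbb E\phi(w)$. Hence
$$\mathbb E\phi(w)\ge\mathbb E\phi(\hat v).\tag{9}$$

Concavity of $\phi$ also gives $M_{Q_\rho}\hat v\le\rho\hat v+sM_Q\hat v$, so that $x+\beta sM_Q\hat v\ge(1-\beta\rho)\hat v$. Put $y=\rho w+s\hat v$. Since $M_Q$ is concave,
$$\begin{aligned}
x+\beta M_Qy&\ge\rho\beta M_Qw+x+\beta sM_Q\hat v\\
&\ge\rho\big(w-(1-\beta)\hat v\big)+(1-\beta\rho)\hat v=y.
\end{aligned}$$
If $\lambda=\max_iy_i/v_i$ exceeded one, (4) would give $y\le x+\lambda\beta M_Qv<\lambda v$ in every coordinate, which is impossible. So $y\le v$. By (9) and concavity,
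$$\mathbb E\phi(v)\ge\mathbb E\phi(y)\ge\mathbb E\phi(\hat v).$$

**Necessity.** Assume statement 1. Let $Q$ alternate between the outcomes $(1-\beta)a$ and $(1-\beta)b$. Comparing $\rho=0$ with $\rho=1$ gives
$$\phi\Big(\frac{a+\beta b}{1+\beta}\Big)+\phi\Big(\frac{b+\beta a}{1+\beta}\Big)\ge\phi(a)+\phi(b).$$
Letting $\beta\to1$ shows that $\phi$ is concave.

Suppose that some certainty equivalent is not concave. I construct a plan that repeatedly draws one of several long deterministic paths, and that improves when run at half speed.

*Step 1: a local failure of concavity.* For a positive vector $a$, a direction $e$, and positive weights $p$, define
$$\Delta(\epsilon)=M_p(a+\epsilon e)+M_p(a-\epsilon e)-2M_p(a).$$
Let $I=[\frac12\min a,\,2\max a]$, and let $\omega(\eta)$ be the supremum of $|\phi'(\xi)-\phi'(\xi')|$ over $\xi,\xi'\in I$ with $|\xi-\xi'|\le\eta$. We can choose $p,a,e$ so that, for every fixed $B$,
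$$\Delta(\epsilon)>0\quad\text{and}\quad\epsilon^2\omega(B\epsilon)=o(\Delta(\epsilon))\qquad(\epsilon\downarrow0).\tag{10}$$

If $\phi$ has a kink at $k$, take points of differentiability $a_1<k<a_2$, weights with $M_p(a)=k$, and $e=(1,1)$. The inverse $\phi^{-1}$ has a convex kink at $\phi(k)$, so $\Delta(\epsilon)\sim c\epsilon$ for some $c>0$. Since $\omega$ is bounded, (10) follows.

Otherwise $\phi\in\mathcal C^1$ and $\omega(\eta)\to0$. Choose a segment on which $t\mapsto M_p(a+te)$ is not concave. For small $c>0$, neither is $M_p(a+te)-ct^2$. After subtracting a suitable chord, this function has an interior local minimum. Recentering there gives $\Delta(\epsilon)\ge2c\epsilon^2$, and (10) follows again.

On vectors with entries in $I$, $M_p$ is Lipschitz in the maximum norm. Denote its constant by $\Lambda$.

*Step 2: the paths.* Put $h=M_p(a)$ and $\hat h=M_p(a-\epsilon e)$. For $L\ge1/\epsilon$, define $w_j\in\mathcal C^1[0,L]$ by the boundary values
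$$w_j(0)=a_j+\epsilon e_j,\quad w_j'(0)=2\epsilon e_j,\quad w_j(L)=2h-\hat h,\quad w_j'(L)=2(h-\hat h),$$
and by requiring $w_j'$ to equal a constant $\eta_j$ on $[\kappa\epsilon,L-\kappa\epsilon]$ and to be affine on the two remaining intervals. The constant $\kappa$ is fixed below.

For small $\epsilon$ with $\kappa\epsilon\le1$, the boundary values give $\eta_j=O(1/L)$. Hence $|w_j'|\le B\epsilon$ and $|w_j''|\le2B/\kappa$, with $B$ independent of $\kappa,\epsilon,L$. Fix $\kappa=4B/\min a$ and set
$$y_j=w_j-\tfrac12w_j',\qquad \hat y_j=w_j-w_j',\qquad f_j=w_j-\tfrac32w_j'+\tfrac12w_j''.$$
Each $w_j$ stays within $O(\epsilon)$ of $[\min a,\max a]$, and $\frac12|w_j''|\le\frac14\min a$. For small $\epsilon$, all these functions therefore take values in $I$.

Direct substitution shows that $y$ and $\hat y$ solve
$$Y_j'=r(Y_j-f_j),\qquad Y_j(L)=M_p(Y(0))\quad\text{for all }j,\tag{11}$$
with $r=1$ and $r=2$, respectively.

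By concavity,
$$\big|\phi(y_j)-\phi(\hat y_j)-\tfrac12\phi'(w_j)w_j'\big|\le\tfrac12|w_j'|\,\big|\phi'(w_j-w_j')-\phi'(w_j)\big|.$$
The integral of the right side over the two short intervals is $O(\epsilon^2\omega(B\epsilon))$. Over the middle interval, substituting $\xi=w_j(t)$ gives
$$\tfrac12\Big|\int\big(\phi'(\xi-\eta_j)-\phi'(\xi)\big)d\xi\Big|=O(|\eta_j|)=O(1/L).$$
Moreover, for some constant $c'>0$,
$$\sum_jp_j\int_0^L\phi'(w_j)w_j'\,dt=\phi(2h-\hat h)-\phi\big(M_p(a+\epsilon e)\big)\le-c'\Delta(\epsilon).$$
By (10), choosing $\epsilon$ small and then $L$ large gives
$$\sum_jp_j\int_0^L\phi(y_j)\,dt<\sum_jp_j\int_0^L\phi(\hat y_j)\,dt.\tag{12}$$

Take $L$ large enough that also $\Lambda e^{-L}<1$. Given a common terminal value $b\in I$, the differential equations in (11) have the solution
$$Y_j(t)=e^{-r(L-t)}b+\int_t^Lre^{-r(\tau-t)}f_j(\tau)\,d\tau.\tag{13}$$
The map $b\mapsto M_p(Y(0))$ is a contraction of $I$. Thus (11) has a unique $I$-valued solution, which depends continuously on $f$ in the uniform norm. We may therefore replace the $f_j$ by $I$-valued step functions while preserving (12).

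*Step 3: the Markov plan.* Take states $(j,i)$ with $0\le i<N$. Under $Q$, the state $(j,i)$ moves to $(j,i+1)$, except that $(j,N-1)$ moves to $(k,0)$ with probability $p_k$. The invariant probabilities are $p_j/N$. Set
$$\delta=L/N,\qquad \beta=1/(1+\delta),\qquad x_{j,i}=(1-\beta)f_j(i\delta).$$

For $r\in\{1,2\}$, let $v$ be any positive solution of (3) for $Q_\rho$ with $s=1/r$. Its entries lie in $I$. Set $v_{j,N}=M_p(v_{\cdot,0})$. Suppressing $j$ and writing $f_i=f_j(i\delta)$, equation (3) becomes
$$z_i=v_i+\delta(v_i-f_i),\qquad \phi(v_{i+1})-\phi(v_i)=r\big(\phi(z_i)-\phi(v_i)\big),$$
where $z_i$ lies between $v_i$ and $v_{i+1}$. Both chord slopes of $\phi$ involved here lie between $\phi'(v_i)$ and $\phi'(v_{i+1})$. Hence
$$v_{i+1}-v_i=r\delta(v_i-f_i)+\xi_i,\qquad |\xi_i|\le C\delta\,\big|\phi'(v_{i+1})-\phi'(v_i)\big|,$$
with $C$ independent of $N$.

The increment $v_{i+1}-v_i$ has the sign of $v_i-f_i$, so $v_i$ is monotone on every stretch where $f_i$ is constant. The number of stretches is bounded, and therefore $\sum_i|\xi_i|=O(\delta)$.

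Now iterate
$$v_i=\frac{v_{i+1}+r\delta f_i-\xi_i}{1+r\delta}$$
backward. Up to a uniform error $O(\delta)$, this gives (13) at $t=i\delta$ with $b=v_{j,N}$. So $b$ is a fixed point of the contraction up to $O(\delta)$, and $v$ is uniformly within $O(\delta)$ of the solution of (11).

As $N\to\infty$, the numbers $LU_\infty(Q)$ and $LU_\infty(Q_{1/2})$ therefore converge to the left and right sides of (12). For large $N$, this contradicts statement 1. ∎

### A.5. Proofs of the applications

*Proof of Proposition 1.* The matrix $P=(1-t)Q+tQ'$ is reversible and mean reverting for $t\in[0,1]$. Let $F_n=\phi(v_n)$ for this matrix, and let a dot denote $d/dt$. Then $\dot F_1=0$ and
$$\dot F_{n+1}=\beta g_n\big(P\dot F_n+(Q'-Q)F_n\big).$$
If $R_\phi\equiv R$, then $g_n=(\beta+x/z_n)^{-R}$. If $\beta=1$, then $g_n\le1$. In either case Lemma 2 shows that $g_n$ is nonincreasing.

Let $\psi$ be nonnegative and nonincreasing. So is $P\psi$, and reversibility gives $\mathbb E[\psi Pf]=\mathbb E[(P\psi)f]$. Thus $P\mathcal K\subseteq\mathcal K$. Summing over the transformations that lead from $Q'$ to $Q$,
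$$\mathbb E\big[\psi\,(Q'-Q)F_n\big]=-\sum\varepsilon\,\big(\psi(x)-\psi(x')\big)\big(F_n(x)-F_n(x')\big)\ge0.$$
By induction $\dot F_n\in\mathcal K$, so $U_T(P)$ is nondecreasing in $t$. Taking limits covers $T=\infty$ when $\beta<1$. ∎

*Proof of Proposition 2.* As in Stanca's argument, convexity of the maps $W_x$ makes $U_2(Q_\rho)$ convex in $\rho$. It remains to show that $\rho=1$ is a minimizer.

UPI implies concavity and IRRA. With $\lambda=1+\beta$ and $z=M_{Q_\rho}x$, concavity and (4) give
$$\phi(x+\beta z)\ge\frac{\phi(\lambda x)+\beta\phi(\lambda z)}{\lambda}\ge\frac{\phi(\lambda x)+\beta\phi\big(M_{Q_\rho}(\lambda x)\big)}{\lambda}.$$
By (1), $U_2(Q_\rho)\ge\mathbb E\phi(\lambda x)=U_2(\mathrm{Id})$. ∎

## References

Altenberg, L. (2012). Resolvent positive linear operators exhibit the reduction phenomenon. *PNAS* 109. arXiv:1108.4546.

Bommier, A. (2007). Risk aversion, intertemporal elasticity of substitution and correlation aversion. *Economics Bulletin* 4.

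Epstein, L. G., and S. M. Tanny (1980). Increasing generalized correlation: a definition and some economic consequences. *Canadian Journal of Economics* 13.

Epstein, L. G., and S. E. Zin (1989). Substitution, risk aversion, and the temporal behavior of consumption and asset returns: a theoretical framework. *Econometrica* 57.

Fill, J. A., and J. Kahn (2013). Comparison inequalities and fastest-mixing Markov chains. *Annals of Applied Probability* 23. arXiv:1109.6075.

Hardy, G. H., J. E. Littlewood, and G. Pólya (1952). *Inequalities*, 2nd ed. Cambridge University Press.

Karlin, S. (1982). Classifications of selection-migration structures and conditions for a protected polymorphism. *Evolutionary Biology* 14.

Kochov, A. (2015). Time and no lotteries: an axiomatization of maxmin expected utility. *Econometrica* 83.

Kraaij, R. C. (2019). The exponential resolvent of a Markov process and large deviations for Markov processes via Hamilton–Jacobi equations. arXiv:1910.03946.

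Kreps, D. M., and E. L. Porteus (1978). Temporal resolution of uncertainty and dynamic choice theory. *Econometrica* 46.

Marinacci, M., and L. Montrucchio (2010). Unique solutions for stochastic recursive utilities. *Journal of Economic Theory* 145.

Páles, Z., and P. Pasteczka (2021). On the Jensen convex and Jensen concave envelopes of means. *Archiv der Mathematik* 116. arXiv:2007.10153.

Richard, S. F. (1975). Multivariate risk aversion, utility independence and separable utility functions. *Management Science* 22.

Stanca, L. (2023). Recursive preferences, correlation aversion, and the temporal resolution of uncertainty. arXiv:2304.04599. Statement numbers refer to the revised version.

Strzalecki, T. (2013). Temporal resolution of uncertainty and recursive models of ambiguity aversion. *Econometrica* 81.
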